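\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ax}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Bourgain--Rudnick restriction without curvature]
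{The Bourgain--Rudnick restriction conjecture without curvature in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the uniform $L^2$ restriction bound conjectured by Bourgain and Rudnick for every closed real analytic hypersurface in $\T^3$ and $\T^4$, with no hypothesis on curvature. The bound also holds for analytic hypersurfaces with boundary, except possibly for pieces of irrational cylinders and hyperplanes. With a loss of $R^\eps$ it holds for all smooth hypersurfaces. The arithmetic input is deduced from Vojta's height inequality, whose proof was announced in December 2026. The analytic argument uses only that few frequencies lie near any two-dimensional plane.
\end{abstract}
\maketitle

\section{Introduction and proof overview}

Put $\E_R^{(n)}=\Z^n\cap RS^{n-1}$ and $\ee(t)=e^{2\pi it}$. The Laplace eigenfunctions of frequency $R\ge1$ on $\T^n=\R^n/\Z^n$ are the sums
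\[
u(X)=\sum_{k\in\E_R^{(n)}}c_k\ee(k\cdot X).
\]
Our subject is the upper bound in \cite[Conjecture 1.9]{BR}.

\begin{conjecture}[Bourgain--Rudnick]\label{conj}
If $\Sigma\subset\T^n$ is a compact real analytic hypersurface, then all eigenfunctions satisfy
\begin{equation}\label{eq:BR}
\|u\|_{L^2(\Sigma)}\le C_\Sigma\|u\|_{L^2(\T^n)},
\end{equation}
where $C_\Sigma$ does not depend on $R$.
\end{conjecture}

The conjecture allows the curvature to vanish, but the known results concern two extreme cases. For nowhere vanishing Gaussian curvature, \eqref{eq:BR} was proved by Bourgain and Rudnick \cite{BR} when $n\le3$, by Demeter \cite{De} for the paraboloid in $\T^4$, and by Gao, Zhang and Zhang \cite{GZZ} in every dimension. For hyperplanes, Huang and Zhang \cite{HZ} proved \eqref{eq:BR} in rational directions, and \cite{GZZ} obtains it in all directions up to a power of $\log R$. Radomskii \cite{Ra} has deduced from a case of Vojta's conjecture the bound for lattice points on short arcs that is needed for segments in $\T^2$.

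Most hypersurfaces lie between these extremes. For $n\ge3$, the curvature of a connected closed hypersurface vanishes somewhere unless it is a convex sphere. The estimate valid on all manifolds \cite{BGT} loses $R^{1/4}$.

\subsection{The new theorems}
A \emph{compact hypersurface} $\Sigma$ will mean a compact subset of a connected hypersurface $\Sigma^*$ without boundary. It is \emph{closed} if $\Sigma=\Sigma^*$. Its \emph{axis} $\Ax\subset\R^n$ is the space of vectors tangent to $\Sigma^*$ at every point. Thus $\Ax=0$ unless $\Sigma$ is part of a cylinder.

Both theorems below use Vojta's inequality for rational points, stated as Theorem~\ref{thm:vojta}. A proof of Vojta's conjecture has been announced in the preprint \cite{OAI}. We know this work through \cite{Ra} and have not checked it. A reader who does not wish to rely on it should regard the two theorems as conditional on Theorem~\ref{thm:vojta}.

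\begin{theorem}\label{thm:main}
Let $2\le n\le4$. Then \eqref{eq:BR} holds for every closed real analytic hypersurface in $\T^n$. More generally, it holds for every compact real analytic hypersurface whose axis is zero, or is spanned by integer vectors, or has dimension $n-2$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $2\le n\le4$, and let $\Sigma\subset\T^n$ be a compact smooth hypersurface, with unit normal $\mathbf n$ and surface measure $\sigma$.

\emph{(a)} For every $\eps>0$ we have $\|u\|_{L^2(\Sigma)}\lesssim_{\Sigma,\eps}R^\eps\|u\|_{L^2(\T^n)}$.

\emph{(b)} The uniform bound \eqref{eq:BR} holds if, for some $\gamma>0$,
\begin{equation}\label{eq:type}
\sup_{|\omega|=1}\sigma\{x\in\Sigma^*:|\mathbf n(x)\cdot\omega|\le a\}\lesssim a^\gamma\qquad(a>0).
\end{equation}
\end{theorem}

For example, the uniform bound holds for $x_4=x_1^2+x_2^2+x_3^{100}$ in any position. It also holds for pieces of the cone $x_4^2=x_1^2+x_2^2+x_3^2$ away from the vertex, although the Gaussian curvature of the cone is identically zero.

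\subsection{The main steps of the proof}
The argument has an arithmetic half and an analytic half. They are linked by one property of the frequency set $\Lambda\subset\R^4$: for every $\eps>0$, every affine two-plane $\Pi$ and every ball $B$ of radius $D\ge1$,
\begin{equation}\label{eq:P}
\#\{k\in\Lambda\cap B:\dist(k,\Pi)\le1\}\le C_\eps D^\eps.
\end{equation}

\emph{Lattice points near a plane.} Section~\ref{sec:arith} proves \eqref{eq:P} for the lattice points of any sphere. Vojta's inequality has an unspecified exceptional set, so every subvariety of the sphere has to be treated. On the difficult subvarieties we must bound the volume of a pluricanonical form near a plane. We do this with H\"ormander's $L^2$ estimate and complex conjugation.

\emph{A restriction estimate for rough surfaces.} Section~\ref{sec:rough} shows that a set in $\R^3$ with few points in each unit slab satisfies an $L^2$ estimate on every semialgebraic graph. Neither curvature nor smoothness is needed, and the estimate gains the square root of the area of the base.

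\emph{Normal bands and slices.} Section~\ref{sec:bands} treats the frequencies whose normal component has size $Ra$. Suppose that the corresponding part of $\Sigma$ has length $1/T$ in the direction of the frequency. Passing to caps of size about $\sqrt R$ costs $T^{1/2}$. These caps are essentially flat, so Section~\ref{sec:rough} applies on two-dimensional slices of $\Sigma$. Integration over the slices gains $T^{-1/2}$, together with the square root of the measure in \eqref{eq:type}. Section~\ref{sec:sum} sums over $a$.

\begin{remark}[What remains open]
For $n=3,4$, two kinds of hypersurfaces with boundary are left out of Theorem~\ref{thm:main}: pieces of irrational hyperplanes, and cylinders in $\T^4$ whose axis is an irrational line. For these we prove only Theorem~\ref{thm:smooth}(a). In the second case, the cap of radius $\sqrt R$ around the axis may contain $R^{1/2}$ frequencies, and the Fourier transform of surface measure decays at best like $R^{-1/2}$ at this scale. Absolute values therefore leave no room to spare. For $n=5$ the two numbers become $R$ and $R^{-3/4}$, and our method does not reach that dimension.
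\end{remark}

\subsection{Precedents for the method}
Normal bands, two-dimensional slices, and the separation of arithmetic from analysis come from Demeter \cite{De}. The scale $T$, defined by successive derivatives of the normal component, is taken from Gao--Zhang--Zhang \cite{GZZ}. The bound \eqref{eq:radon} is a variant of the maximal Radon transform estimate of Oberlin--Stein \cite{OS}.

Estimate \eqref{eq:P} is a local form of one case of a conjecture of Zhang--Zhu \cite{ZZ}. Fiber powers were used to obtain uniformity in Diophantine problems by Caporaso--Harris--Mazur \cite{CHM}. McKinnon \cite{McK} deduced counting bounds from Vojta's conjecture through repulsion of rational points, and Radomskii \cite{Ra} applies it to many points of one circle. Lemma~\ref{lem:volume} is modelled on the Koll\'ar--Shokurov connectedness principle.

\section{The arithmetic estimate near a plane}\label{sec:arith}

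For a divisor $E$ on a smooth projective variety over $\Q$, let $\lambda_v(E,P)$ denote a Weil function at the place $v$. It is linear in $E$, and locally it equals $-\log|f(P)|_v+O(1)$, where $f$ is an equation of $E$. The sum over $v$ is the height $h_E(P)$. The following is \cite[Conjecture 3.4.3]{Vo} over $\Q$, with the single place $\infty$.

\begin{theorem}[Vojta's inequality, announced in \cite{OAI}]\label{thm:vojta}
Let $W$ be a smooth projective variety over $\Q$, let $\DD$ be a simple normal crossings divisor, let $h$ be an ample height, and let $\eps>0$. There is a proper Zariski closed $Z\subset W$ such that
\[
\lambda_\infty(\DD,P)+h_{K_W}(P)\le\eps h(P)+O(1)\qquad(P\in W(\Q)\setminus Z).
\]
\end{theorem}

This section is devoted to the following consequence.

\begin{proposition}\label{prop:plane}
For every sphere $S\subset\R^4$, the set $\Lambda=S\cap\Z^4$ satisfies \eqref{eq:P}, with constants independent of $S$.
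\end{proposition}

\subsection{A minimal counterexample}
Suppose the proposition is false. Then there are $D_\nu\to\infty$ and sets $A_\nu\subset\Z^4$ of diameter at most $2D_\nu$, each lying on a sphere and within distance one of a plane, such that $\#A_\nu\ge D_\nu^\kappa$ for some $\kappa>0$. We call a sequence of sets \emph{rich} if it satisfies such a lower bound. The index $\nu$ will often be suppressed.

Translate so that $0\in A$. The sphere has an equation
\begin{equation}\label{eq:sphere}
k\cdot k=2z_0\cdot k,
\end{equation}
which we also regard as a quadric in $\CC^4$. The conditions that it contain $A$ are linear in $z_0$. By Cramer's rule we may therefore choose $z_0$ rational, of height $D^{O(1)}$. Next, round an orthonormal basis of normals to the plane to vectors in $q^{-1}\Z^4$, where $q=\lceil D\rceil$. This gives an integer $2\times4$ matrix $\Xi$. Take real orthonormal coordinates $k=(x,y)$, with $x,y\in\CC^2$, such that $\ker\Xi=\{y=0\}$. Then
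\begin{equation}\label{eq:y}
|\Xi k|\asymp q|y|\quad\text{on }\CC^4,\qquad |y|\lesssim1\quad\text{on }A.
\end{equation}

Let $d$ be the least integer such that, after passing to a subsequence and to rich subsets, each $A_\nu$ lies on a $d$-dimensional subvariety $V_\nu$ of its quadric, of bounded degree. Then $1\le d\le3$, and we may assume that $V_\nu$ is irreducible. Minimality and B\'ezout's theorem give the following property.

\smallskip
\noindent(G) \emph{Fix $j$, and let $A'_\nu\subset A_\nu$ be rich along some subsequence. For large $\nu$ in that subsequence, every polynomial of degree at most $j$ vanishing on $A'_\nu$ vanishes on $V_\nu$.}
\smallskip

As a set, $V_\nu$ is cut out by equations of bounded degree. By (G) and Cramer's rule, we can take them to have integer coefficients of size $D^{O(1)}$. List these coefficients and the entries of $\Xi$ in a vector $b_\nu\in\Z^M$, with $M$ fixed. Let $H=H_\nu$ be a fixed power of $D_\nu$ that bounds $|b_\nu|$, $|z_0|$ and the points of $A_\nu$. After changing $\kappa$ we have $\#A_\nu\ge H^\kappa$.

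Choose a minimal Zariski closed $B\subset\mathbb A^M_\Q$ that contains $b_\nu$ for infinitely many $\nu$, and keep only those indices. Every proper closed subset of $B$ now misses $b_\nu$ for all large $\nu$. In particular, $B$ is geometrically irreducible. Put $s=\dim B$.

The equations listed in $b$ define a family over $B$. Its generic fiber is geometrically irreducible of dimension $d$, since this holds on a dense set of fibers. Let $\mathcal V\subset B\times\mathbb A^4$ be the closure of the reduced generic fiber. Its fiber over $b_\nu$ is $V_\nu$ for large $\nu$.

Over the field $\Q(B)$, let $F$ be a resolution of the closure of the generic fiber in $\PP^4$. Let $L$ be the pullback to $F$ of the hyperplane at infinity. We choose $F$ so that $\DD_F=L_{\rm red}$ has simple normal crossings. Any finite collection of such objects specializes, with the same properties, to all $b$ in a dense open set $B^\circ\subset B$. We will shrink $B^\circ$ finitely many times. In particular we assume that it is smooth and that $\beta=db_1\wedge\dots\wedge db_s$ has no zeros on it, where $b_1,\dots,b_s$ are $s$ of the coordinates of $b$.

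\subsection{A form with the least possible growth}

\begin{lemma}\label{lem:threshold}
There are a rational $t\ge0$, an integer $m\ge1$ with $mt\in\Z$, and a nonzero section
\[
\eta\in H^0\bigl(F,m(K_F+\DD_F+tL)\bigr).
\]
If $t>0$, this space has dimension one, and $\eta$, as a section, does not vanish on all components of $\DD_F$.
\end{lemma}

\begin{proof}
For $b=b_\nu$, the fiber $F_b$ contains no smooth real curve of genus zero that meets the divisor at infinity in exactly one point. Indeed, that point would be real, and we would obtain a nonconstant polynomial map from $\R$ to the real sphere.

If $d=1$, it follows that $F$ has positive genus or that $\deg\DD_F\ge2$. We can then take $t=0$. If $d=3$, take $F$ to be the smooth quadric itself. Then $K_F+\DD_F+2L$ is trivial, so $t=2$ works.

Let $d=2$. Since $L$ is big, there is a least real $t\ge0$ for which $K_F+\DD_F+tL$ is pseudoeffective. Since $L$ has no base points, $\DD_F+tL$ is $\R$-linearly equivalent to a normal crossings divisor with coefficients in $[0,1]$. We use the minimal model and abundance theorems for log surfaces \cite{Fu}, over an algebraic closure. They give a birational morphism $F\to F'$ such that $K_F+\DD_F+tL$ is the sum of an effective exceptional divisor and the pullback of a semiample $\R$-divisor. If $t=0$, this finishes the proof.

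If $t>0$, the semiample divisor is not big, so it defines a fibration of $F'$ over a point or a curve. Take a general moving curve $\Gamma$ in a fiber. It avoids the images of the exceptional curves, and on $F$ we have
\[
(K_F+\DD_F+tL)\cdot\Gamma=0,\qquad L\cdot\Gamma>0.
\]
Hence $t$ is rational. Suppose that the base of the fibration is a curve. Then $\Gamma$ is a fiber, and adjunction shows that it has genus zero and that $\DD_F\cdot\Gamma=1$. The fibration is given by a multiple of $K_F+\DD_F+tL$, so it is defined over $\Q(B)$. By (G), for large $\nu$ one of these curves passes through a point of $A_\nu$. That curve is real, which is impossible.

The base is therefore a point, and the space of sections has dimension one for sufficiently divisible $m$. If $\eta$ vanished on all components of $\DD_F$, we could decrease $t$.
\end{proof}

\subsection{Complex volume near the plane}
In this subsection $t>0$. Fix a rational $\eps\in(0,t)$ such that $\eps L\le\DD_F$. We view $\eta_b$ as a rational $m$-canonical form. It defines a measure $\mu_b=|\eta_b|^{2/m}$ on $F_b(\CC)$. Put
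\[
J(b)=\int(1+|k|^2)^{-t-\eps}\dd\mu_b.
\]
This is finite, because in normal crossings coordinates $w$ the integrand is $O(\prod_j|w_j|^{2\eps-2})$.

\begin{lemma}\label{lem:volume}
For each fixed $C$, and for $b=b_\nu$ with $\nu$ large,
\[
\mu_b\{|y|\le C,\ |k|\le CH\}\lesssim H^{6\eps}J(b).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_b$. Let $U\subset V_\nu$ be a smooth affine Zariski open set over which the resolution is an isomorphism and on which $\eta_b$ has no zeros.

\smallskip
\noindent\emph{A Liouville property.} Suppose that $G$ is holomorphic on $U$ and
\[
\int|G|^2(1+|k|^2)^{-t-\eps}\dd\mu<\infty.
\]
Consider a prime divisor $\{w=0\}$ of $F_b$. Let $z,\iota,l$ be its multiplicities in the zero divisor of the section $\eta_b$, in $\DD_F$ and in $L$. Near its general point, the weighted measure has density comparable to $|w|^{2(z/m-\iota+\eps l)}$. Since $\eps l\le\iota$, the Laurent expansion of $G$ gives $\ord_wG>-1-z/m$, and hence $\ord_wG\ge-z$. Thus $G\eta_b$ extends to another section of the same bundle. By Lemma~\ref{lem:threshold}, $G$ is constant. If the integral is finite even with $\eps=0$, then $G=0$, because some divisor has $z=0$ and $\iota=1$.

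The manifold $U$ is Stein, and $\mu$ defines a flat metric on its canonical bundle. H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{Dem} therefore takes the following form. If $\varphi$ is smooth and strictly plurisubharmonic and $\chi$ is smooth, there is a holomorphic $G$ such that
\begin{equation}\label{eq:hor}
\int|\chi-G|^2e^{-\varphi}\dd\mu\lesssim\int|\bar\partial\chi|^2_{i\partial\bar\partial\varphi}\,e^{-\varphi}\dd\mu,
\end{equation}
with an absolute constant. We apply it twice. Put $\rho^2=|y|^2+|x|^2/H^2$. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to one on $[0,1]$ and to zero on $[4,\infty]$.

\smallskip
\noindent\emph{The volume grows.} Take $\chi=\chi_0(\rho^2/H^2)$ and
\[
\varphi=(t-\eps)\log(1+\rho^2)+\eps\log(H^2+\rho^2).
\]
The function $\chi$ is square integrable, and $e^{-\varphi}$ decays like $|k|^{-2t}$. The Liouville property forces $G=0$. The form $\bar\partial\chi$ is supported in $H\le\rho\le2H$, where its norm is $O_\eps(1)$. For any fixed $C'$, \eqref{eq:hor} now gives
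\begin{equation}\label{eq:grow}
H^{-2\eps}\mu\{\rho\le C'\}\lesssim H^{-2t}\mu\{\rho\le2H\}.
\end{equation}

\smallskip
\noindent\emph{The volume cannot hide near the plane.} Put $z_\pm=x_1\pm ix_2$. Equation \eqref{eq:sphere} gives $|z_+z_-|\le|y|^2+2H|k|$ on $U$. Hence, for a large absolute $C_0$, the two functions
\[
\chi_\pm=\chi_0\bigl(C_0(H^2+|y|^2)/|z_\pm|^2\bigr)
\]
have disjoint supports in $U$. Take $\chi=\chi_+-\chi_-$ and
\[
\varphi=t\log(H^2+\rho^2)+\eps\log(H^2+|k|^2).
\]
This time $G$ is constant. Complex conjugation preserves $e^{-\varphi}\mu$, since $b$ is real, and it exchanges $\chi_+$ and $\chi_-$. So $\chi$ is orthogonal to the constants, and \eqref{eq:hor} remains true with $G=0$.

Let $\mathcal N$ be the set where $\max_\pm|z_\pm|^2\le C_0(H^2+|y|^2)$. Outside $\mathcal N$, the function $\chi$ is locally constant and equal to $\pm1$. On $\mathcal N$ we have $H^2+\rho^2\asymp H^2+|k|^2$. Moreover, $\chi$ is a fixed smooth function of $[H:k]\in\PP^4$ near the closure of $\mathcal N$, and $i\partial\bar\partial\varphi$ dominates $\eps$ times the Fubini--Study form. The norm of $\bar\partial\chi$ is thus $O_\eps(1)$, and
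\[
\int e^{-\varphi}\dd\mu\lesssim\int_{\mathcal N}e^{-\varphi}\dd\mu\lesssim J(b).
\]
If $\rho\le2H$, then $|k|\le2H^2$ and $e^{-\varphi}\gtrsim H^{-2t-4\eps}$. Therefore
\[
H^{-2t}\mu\{\rho\le2H\}\lesssim H^{4\eps}J(b).
\]
Combine this with \eqref{eq:grow}.
\end{proof}

\begin{lemma}\label{lem:J}
There is $C_1$ such that, for large $\nu$, the coordinates $b_1,\dots,b_s$ identify a neighborhood of $b_\nu$ in $B^\circ(\CC)$ with a ball of radius $H^{-C_1}$, on which $|b|\le2H$ and $J(b)\asymp J(b_\nu)$.
\end{lemma}

\begin{proof}
Blow up further and shrink $B^\circ$ to a set $\{g_0\ne0\}$, with $g_0\in\Z[b]$. We may then assume that the $F_b$ form a smooth projective family, in which $L$ and $\dv\eta$ are supported on a relative normal crossings divisor. In adapted algebraic coordinates, the density in $J$ is a positive smooth semialgebraic function times a product of powers $|w_j|^{r_j}$.

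Lift the real coordinate vector fields of $B^\circ(\CC)$ in each of finitely many such charts, and glue the lifts by a $C^2$ semialgebraic partition of unity. The resulting fields are logarithmic along the divisor. The Lie derivative of the density along any of them is the density times a continuous semialgebraic function. Since the fibers are compact, $|\nabla\log J|$ is at most a locally bounded semialgebraic function on $B^\circ(\CC)$.

By {\L}ojasiewicz's inequality \cite[Section 2.6]{BCR}, such a function is $O((1+|b|+|g_0(b)|^{-1})^C)$. The same bound holds for the derivatives of all coordinates of $b$ with respect to $b_1,\dots,b_s$. It remains to note that $|b_\nu|\le H$ and $|g_0(b_\nu)|\ge1$.
\end{proof}

\subsection{Vojta's inequality on a fiber power}
Put $\delta=\kappa/5$. If $t>0$, choose the $\eps$ above so that $\eps\le\delta/6$. Choose $g\in\Z[b,k]$, nonzero on $\mathcal V$, such that $\mathcal V^\circ=\mathcal V\cap\{g\ne0\}$ is smooth and surjective over $B^\circ$. Finally, fix a large integer $r$. Implicit constants may now depend on $r$, but $C_1$ does not.

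\smallskip
\noindent\emph{A global form.} Let $W^\circ$ be the $r$-fold fiber power of $\mathcal V^\circ$ over $B^\circ$, with points $(b,k_1,\dots,k_r)$. Let $W$ be a resolution of its closure in $\PP^M\times(\PP^4)^r$, whose generic fiber dominates $F^r$. Write $L_0,L_1,\dots,L_r$ for the pullbacks of the hyperplanes at infinity. We arrange that $\DD_\infty=(L_1+\dots+L_r)_{\rm red}$ has simple normal crossings.

We use a theorem of Popa and Schnell \cite[Theorem 1.4 and Variant 1.6]{PS}. Suppose that $(W,\Delta)$ is a projective log canonical pair with $m(K_W+\Delta)$ Cartier, and that $\pi$ is a morphism to a projective variety of dimension $s$ with a very ample bundle $\mathcal O(1)$. Then $\pi_*\mathcal O(m(K_W+\Delta))\otimes\mathcal O(m(s+1))$ is generated by its global sections.

Apply this to the projection onto the closure of $B$. Take $\Delta$ to be $\DD_\infty$ plus $1/m$ times a general member of $|mt(L_1+\dots+L_r)|$. The direct image is nonzero, because $\eta(k_1)\cdots\eta(k_r)$ is a section on the generic fiber. We obtain a nonzero rational $m$-canonical form $\Omega$ on $W$, which we may take over $\Q$, with
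\begin{equation}\label{eq:Omega}
\tfrac1m\dv\Omega+\DD_\infty+t(L_1+\dots+L_r)+(s+1)L_0\ge0.
\end{equation}

Logarithmic forms pull back to logarithmic forms, so \eqref{eq:Omega} survives further blowups. We may therefore assume that $W$ dominates the blowup of $\{k_1=\dots=k_r\}$. We may also assume that there is a simple normal crossings divisor $\DD$ such that $W\setminus\DD$ is an open subset of $W^\circ$, and $\DD$ contains the divisors of $\Omega$ and of all nonzero coordinates of $b$, $k_i$ and $\Xi k_i$.

\smallskip
\noindent\emph{Choice of the point.} Let $b=b_\nu$, with $\nu$ large. By (G), we have $g(b,k)\ne0$ for at least half of the points of $A$. Each of these integers has $O(1)$ prime factors in $[H^\delta,2H^\delta]$. Hence some prime $p$ in this interval satisfies $p\nmid g(b,k)$ for at least a quarter of the points. Among them, one residue class modulo $p$ contains $\gtrsim H^\delta$ points, so it is rich.

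Using (G), choose $k_1,\dots,k_r$ from this class, one at a time, so that $P=(b,k_1,\dots,k_r)$ avoids $\DD$ and any other prescribed proper closed subset of $W$. An ample height satisfies $h(P)\lesssim\log H$. Theorem~\ref{thm:vojta}, with a sufficiently small parameter and with $K_W=\frac1m\dv\Omega$, gives
\begin{equation}\label{eq:V}
\lambda+\frac1m\sum_{v\ne\infty}\lambda_v(\dv\Omega,P)\le\log H+O(1),
\end{equation}
where $\lambda=\lambda_\infty(\DD+\frac1m\dv\Omega,P)$.

\smallskip
\noindent\emph{The finite places.} The poles of $\Omega$ lie in $L_0+\dots+L_r$, and $P$ has integer coordinates. So the primes other than $p$ contribute at least $-O(1)$ in total.

The diagonal in $W^\circ$ is smooth of codimension $d(r-1)\ge r-1$. Let $E$ be the divisor on $W$ defined by its ideal. Since $\Omega$ is regular on $W^\circ$, the Jacobian of the blowup gives $\dv\Omega\ge m(r-2)E$ over $W^\circ$. The prime $p$ tends to infinity and divides none of the $g(b,k_i)$, so the reduction of $P$ modulo $p$ lies over $W^\circ$. All the $k_i$ are congruent modulo $p$, so $\lambda_p(E,P)\ge\log p$. Consequently
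\begin{equation}\label{eq:finite}
\frac1m\sum_{v\ne\infty}\lambda_v(\dv\Omega,P)\ge(r-2)\delta\log H-O(1).
\end{equation}

\smallskip
\noindent\emph{The infinite place.} We claim that, with $C_2$ independent of $r$,
\begin{equation}\label{eq:infinite}
\lambda\ge-(C_2+r\delta/2)\log H-O(1).
\end{equation}
For $t=0$ this follows from \eqref{eq:Omega} and $|b|\le H$. Let $t>0$. By the uniqueness in Lemma~\ref{lem:threshold} and the K\"unneth formula,
\[
\Omega=f(b)\,\beta^m\,\eta(k_1)\cdots\eta(k_r)
\]
for a rational function $f$ on $B$. It is regular on $B^\circ$, because $\Omega$ is regular on $W^\circ$ and no $\eta_b$ is identically zero.

Cover $W(\CC)$ by finitely many coordinate polydiscs adapted to $\DD$, each with room for a fixed enlargement. Let $\zeta$ be such coordinates near $P$. Write $\zeta_j=\zeta_j(P)(1+w_j)$ if $\{\zeta_j=0\}\subset\DD$, and $\zeta_j=\zeta_j(P)+w_j$ otherwise. On the ball $|w|<1/2$, the measure $|\Omega|^{2/m}$ is comparable to $e^{-2\lambda}$ times Lebesgue measure. A rational function with divisor supported in $\DD$ has essentially constant modulus on this ball. So on the ball the coordinates of $b$ and of the $k_i$ are $O(H)$, and those of $\Xi k_i$ are $O(q)$.

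On $|w|<1/4$, Cauchy's estimates show that $\beta$ has norm $O(H^s)$. The fiber over $b_\nu$ is a complex submanifold through the center, so it has volume $\gtrsim1$ in this ball, by Lelong's inequality. Integrate $|\Omega/\beta^m|^{2/m}$ over it. By \eqref{eq:y} and Lemma~\ref{lem:volume},
\[
e^{-2\lambda}\lesssim H^{2s+6r\eps}\,|f(b_\nu)|^{2/m}J(b_\nu)^r.
\]
On the other hand, \eqref{eq:Omega} shows that
\[
\int_{W(\CC)}(1+|b|^2)^{-s-1}\prod_{i=1}^r(1+|k_i|^2)^{-t-\eps}\,|\Omega|^{2/m}<\infty.
\]
Fubini's theorem turns this into $\int_{|b|\le2H}|f|^{2/m}J^r|\beta|^2\lesssim H^{2s+2}$. The function $|f|^{2/m}$ is plurisubharmonic. The mean value inequality on the ball from Lemma~\ref{lem:J} gives
\[
|f(b_\nu)|^{2/m}J(b_\nu)^r\lesssim H^{2sC_1+2s+2}.
\]
Since $3\eps\le\delta/2$, this proves \eqref{eq:infinite}.

\smallskip
Insert \eqref{eq:finite} and \eqref{eq:infinite} into \eqref{eq:V}, and let $\nu\to\infty$. We get $(r-2)\delta\le1+C_2+r\delta/2$, which is false for large $r$. This proves Proposition~\ref{prop:plane}.\qed

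\section{A discrete restriction estimate for semialgebraic surfaces}\label{sec:rough}

From now on, semialgebraic sets and functions have bounded complexity, and constants may depend on that bound. We use their standard properties from \cite{BCR}.

\subsection{Stationary sets and covering by strips}

\begin{theorem}[Basu--Guo--Zhang--Zorin-Kranich, {\cite[Theorem 1.1]{BGZZ}}]\label{thm:stationary}
If $Y\subset\R^2$ and $\Phi:Y\to\R$ are bounded and semialgebraic, then
\[
\Bigl|\int_Y\ee(\Phi(y))\dd y\Bigr|\lesssim\sup_{\beta\in\R}|\{y\in Y:|\Phi(y)-\beta|\le1\}|.
\]
The constant depends only on the complexity.
\end{theorem}

The theorem is stated there for a square. For general $Y$, extend $\Phi$ by $\lambda y_1$ to a square containing $Y$ and let $\lambda\to\infty$.

\begin{lemma}\label{lem:cover}
Let $\Theta\subset S^2$ be semialgebraic, let $0<\rho\le1$, and let $\Theta_\rho$ be the $\rho$-neighborhood of $\Theta$. Then $\Theta$ is covered by the $\rho$-neighborhoods of $O(\rho^{-1}|\Theta_\rho|^{1/2}\log(2/\rho))$ great circles.
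\end{lemma}

\begin{proof}
By central projection onto the faces of a cube, it suffices to treat a bounded set $\Theta\subset\R^2$, with lines in place of great circles. Put $U=\Theta_\rho$ and
\[
\Gamma_w=\{x\in U:\dist(x,\partial U)=w\}.
\]
Each point of $\Theta$ lies within $w$ of $\Gamma_w$ for some $w=2^j\rho\lesssim1$ with $j\ge0$. Fix such a $w$ and put $n=|U|/w^2\ge1$.

Discs of radius $w$ centered on $\Gamma_w$ lie in $U$. Hence $\Gamma_w$ is covered by $O(n)$ discs of radius $2w$. It is semialgebraic and has empty interior, so Crofton's formula bounds its length by $O(nw)$. It is also a union of $O(1)$ points and convex arcs of bounded total curvature.

Cut it into $O(\sqrt n)$ pieces, each of length at most $w\sqrt n$ and total curvature at most $1/\sqrt n$. Every piece lies within $w$ of a line. The $w$-neighborhood of $\Gamma_w$ is therefore covered by $O(\sqrt n\,w/\rho)=O(|U|^{1/2}/\rho)$ strips of width $\rho$. Sum over $w$.
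\end{proof}

\subsection{The discrete estimate}

\begin{proposition}\label{prop:rough}
Let $Y\subset[-C,C]^2$ and $\gamma:Y\to[-C,C]$ be semialgebraic. Let $(p_k)$ be a finite family of points in a ball of radius $D\ge2$ in $\R^3$. Suppose that at most $M$ of them lie within distance one of any plane. Then
\[
\int_Y\Bigl|\sum_kd_k\ee\bigl(p_k\cdot(y,\gamma(y))\bigr)\Bigr|^2\dd y\lesssim M(\log D)^5\,|Y|^{1/2}\sum_k|d_k|^2.
\]
\end{proposition}

\begin{proof}
There are $O(MD)$ points, so Cauchy--Schwarz suffices if $|Y|\le D^{-2}$. Assume that $|Y|>D^{-2}$. Let $\mu$ be the image of Lebesgue measure on $Y$ under $y\mapsto(y,\gamma(y))$. By Schur's test, it is enough to show that for each $l$,
\begin{equation}\label{eq:row}
\sum_k|\widehat\mu(p_k-p_l)|\lesssim M(\log D)^5|Y|^{1/2}.
\end{equation}
The terms with $|p_k-p_l|<1$ contribute at most $M|Y|$. Fix a dyadic $r\in[1,2D]$ and consider the differences $\xi=p_k-p_l$ with $r\le|\xi|<2r$. For $\theta\in S^2$ put
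\[
Z_{\theta,\beta}=\{y\in Y:|\theta\cdot(y,\gamma(y))-\beta|\le1/r\},\qquad S(\theta)=\sup_\beta|Z_{\theta,\beta}|.
\]
Theorem~\ref{thm:stationary} gives $|\widehat\mu(\xi)|\lesssim S(\xi/|\xi|)$.

\smallskip
\noindent\emph{A mean square bound.} Majorizing an interval by a function with compact Fourier support, we find that
\[
S(\theta)\lesssim r^{-1}\int_0^r|\widehat\mu(h\theta)|\dd h.
\]
Since $\mu(B(z,\rho))\lesssim\rho^2$, we have for $\lambda\ge1$
\[
\int_{|\xi|\le\lambda}|\widehat\mu(\xi)|^2\dd\xi\lesssim\lambda^3\iint e^{-\pi\lambda^2|z-z'|^2}\dd\mu(z)\dd\mu(z')\lesssim\lambda|Y|.
\]
By Cauchy--Schwarz and polar coordinates, $\int_\lambda^{2\lambda}|\widehat\mu(h\theta)|\dd h$ has norm $O(|Y|^{1/2})$ in $L^2(S^2)$. The same is trivially true of the integral over $[0,1]$. Thus
\begin{equation}\label{eq:radon}
\|S\|_{L^2(S^2)}\lesssim r^{-1}|Y|^{1/2}\log D.
\end{equation}

\smallskip
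\noindent\emph{Semialgebraic level sets.} Areas need not depend semialgebraically on parameters, but lengths of subsets of a line do. We therefore replace the area of $Z\subset[-C,C]^2$ by
\[
w(Z)=\sup_{h>0}h\,|\{y_1:|Z_{y_1}|\ge h\}|,
\]
where $Z_{y_1}$ is the vertical section. We have $w(Z)\le|Z|\lesssim w(Z)\log D+D^{-2}$. The function $S'(\theta)=\sup_\beta w(Z_{\theta,\beta})$ is semialgebraic, and
\[
S'\le S\lesssim S'\log D+D^{-2}.
\]

For dyadic $s\ge D^{-2}$ let $\Theta=\{S'\ge s\}$. Since $\mu$ has bounded support, $S\gtrsim s$ on $\Theta_{1/r}$. By \eqref{eq:radon} and Lemma~\ref{lem:cover}, the set $\Theta$ is covered by the $1/r$-neighborhoods of $O(s^{-1}|Y|^{1/2}\log^2D)$ great circles. The vectors $\xi$ with direction in one such neighborhood lie within $O(1)$ of a plane, so there are $O(M)$ of them.

It follows that the terms with $s\le S'<2s$ contribute $O(M|Y|^{1/2}\log^3D)$. The remaining terms have $S'\lesssim D^{-2}$ and contribute $O(MD^{-1}\log D)$, which is smaller. Summing over $s$ and $r$ proves \eqref{eq:row}.
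\end{proof}

\section{Normal bands and semialgebraic slices}\label{sec:bands}

Let $\phi$ be smooth on $U=[-4,5]^3$, with $|\nabla\phi|\le1$. Put
\[
X(x)=(x,\phi(x)),\qquad N(x)=(\nabla\phi(x),-1).
\]
Let $\Lambda\subset RS^3$ be any set satisfying \eqref{eq:P}. Its points need not be integral. A ball of radius $r\ge1$ contains $O(r^3)$ of them, so bounded $R$ is trivial and we assume that $R$ is large. For $Q\subset\R^4$ write
\[
u_Q(x)=\sum_{k\in\Lambda\cap Q}c_k\ee(k\cdot X(x)),\qquad\|c_Q\|^2=\sum_{k\in\Lambda\cap Q}|c_k|^2,
\]
and let $u=u_\Lambda$. The size of the bands is measured by
\[
\mm(a)=\max_{k\in\Lambda}|\{x\in U:|N(x)\cdot k|\le Ra\}|.
\]

Fix $0<\delta\le1/10$ and a dyadic $a_0\asymp R^{-1/2+\delta}$. Constants may depend on $\delta$, on $\phi$ and on the constants in \eqref{eq:P}. An \emph{$a$-cap} is a cube $Q$ that meets $\Lambda$ and is the dilate by $R$ of a half-open dyadic cube of side $a$.

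\subsection{Local orthogonality}

\begin{lemma}\label{lem:orth}
Let $a\in[a_0,1]$ be dyadic, and let $q$ be a cube of side $a$ and center $x_q$, with $3q\subset U$. Let $\mathcal Q$ be a family of $a$-caps on whose union $N(x_q)\cdot k$ varies by $O(nRa)$, where $n\ge1$. Then
\[
\int_q\Bigl|\sum_{Q\in\mathcal Q}u_Q\Bigr|^2\lesssim\sum_{Q\in\mathcal Q}\Bigl(n\int_{3q}|u_Q|^2+R^{-10}|q|\,\|c_Q\|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Majorize $\mathbf1_q$ by a smooth bump supported in $3q$ and expand the square. The gradient of $\xi\cdot X$ at $x_q$ has size comparable to $\dist(\xi,\R N(x_q))$. If $|\xi|\le2R$, it varies by $O(Ra)$ on $3q$.

Call two caps neighbors if some difference of their points lies within $CRa$ of $\R N(x_q)$, where $C$ is large. Each cap has $O(n)$ neighbors, and these pairs give the first term by Cauchy--Schwarz. For the other pairs, rescale $q$ to a unit cube. The phase then has gradient $\gtrsim Ra^2\gtrsim R^{2\delta}$ and higher derivatives $O(Ra^2)$. Integration by parts bounds each Gram entry by $O(R^{-13}|q|)$, and $\#\Lambda\lesssim R^3$.
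\end{proof}

\subsection{The bands}
For every cap $Q$ choose $R\omega_Q\in\Lambda\cap Q$, and put $\alpha_Q(x)=N(x)\cdot\omega_Q$. Consider the products $q\times Q$, where $q\subset[0,1)^3$ is a dyadic cube of side $a\in[a_0,1]$ and $Q$ is an $a$-cap. Call such a product \emph{admissible} if $a=a_0$, or if $|\alpha_Q|\ge100a$ on $3q$.

The maximal admissible products partition $[0,1)^3\times\Lambda$. On $[0,1)^3$ we therefore have
\[
u=\sum_au_a,\qquad u_a=\sum\mathbf1_qu_Q,
\]
where the last sum runs over the maximal products of scale $a$. Each of them satisfies $|\alpha_Q|\lesssim a$ on $3q$, because either $a=1$ or its parent is not admissible. So for fixed $q$, Lemma~\ref{lem:orth} applies with $n=1$. Let $B_Q$ be the union of the cubes $3q$ for which $q\times Q$ is maximal. Then
\begin{equation}\label{eq:ua}
\|u_a\|_2^2\lesssim\sum_{Q\text{ an $a$-cap}}\int_{B_Q}|u_Q|^2+R^{-10}\|c\|^2.
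\end{equation}

\begin{proposition}[Band estimate]\label{prop:band}
For every dyadic $a\in[a_0,1]$ and every $a$-cap $Q$,
\[
\int_{B_Q}|u_Q|^2\lesssim\bigl(a^{-20\delta}\mm(Ca)^{1/2}+a\bigr)\|c_Q\|^2.
\]
\end{proposition}

The proof occupies the rest of this section. Write $\omega_Q=\omega=(\omega',\omega_4)$, $\alpha=\alpha_Q$ and $\partial=\omega'\cdot\nabla$. With $J=\lceil1/\delta\rceil$, put
\[
T(x)=\max\Bigl\{a^{-\delta},\ \max_{1\le j\le J}|\partial^j\alpha(x)/a|^{1/j}\Bigr\}\lesssim a^{-1}.
\]
Split $B_Q$ into the $O(\log(2/a))$ sets $B_{Q,T}$ on which $T\le T(x)<2T$, where $T=2^ia^{-\delta}$ and $i\ge0$. Fix $T$, and define
\[
v_j=\frac{\partial^j\alpha}{aT^j},\qquad E_M=\Bigl\{x\in[-3,4]^3:\max_{0\le j\le J}|v_j|\le M,\ \max_{1\le j\le J}|v_j|\ge\frac1M\Bigr\}.
\]
The last condition is omitted when $T=a^{-\delta}$. We have $B_{Q,T}\subset E_M$ for some constant $M$.

\subsection{Reduction to flat caps}
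Suppose first that $a>a_0$. Multiply a smooth cutoff in $x$ by a smooth cutoff in $(v_0,\dots,v_J)$. This gives $\psi$ with $\mathbf1_{B_{Q,T}}\le\psi\le1$, supported in $E_{2M}\cap[-2,3]^3\cap\{|\alpha|\ge50a\}$. On its support, for all $j\ge1$,
\begin{equation}\label{eq:symbol}
|\partial^j\alpha|\lesssim_jaT^j,\qquad|\partial^j\psi|\lesssim_jT^j,\qquad|\nabla^j\psi|\lesssim_ja^{-j}.
\end{equation}
For $j>J$, the first bound holds because $aT^j\ge1$.

Let $k,l\in\Lambda\cap Q$, $\xi=k-l$ and $\Phi=\xi\cdot X$. Since $\xi\perp k+l$ and $Q$ has diameter $2Ra$, we have $|\xi\cdot\omega|\le2a|\xi|$. Also
\[
\partial\Phi=\xi\cdot\omega+\xi_4\alpha.
\]
If $|\xi_4|\ge|\xi|/10$, then $|\partial\Phi|\ge3a|\xi|$ on the support of $\psi$, and we integrate by parts with $\partial$. Otherwise $|\nabla\Phi|\ge|\xi|/2$, and we integrate by parts with the full gradient. In both cases \eqref{eq:symbol} gives
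\[
\Bigl|\int\psi\,\ee(\Phi)\Bigr|\lesssim_L\Bigl(\frac T{a|\xi|}\Bigr)^L\qquad\text{for every }L.
\]

Put $D=Ta^{-1-\delta}\lesssim a^{-3}$. For large $L$, the sum of these bounds over all $l$ with $|k-l|\ge D$ is $O(D^3a^{\delta L})=O(a^{10})$. Partition $Q$ into dyadic subcubes $Q'$ of side comparable to $\min(D,Ra)$. By Schur's test,
\begin{equation}\label{eq:Qprime}
\int_{B_{Q,T}}|u_Q|^2\lesssim\sum_{Q'}\int\psi|u_{Q'}|^2+a^{10}\|c_Q\|^2.
\end{equation}
If $a\gtrsim1$, each $Q'$ contains $O(1)$ frequencies and the proposition follows. We may thus assume that $a$ is sufficiently small.

If $Q'$ has side at most $Ra_0$, we keep it. Otherwise we divide it into $a_0$-caps. In either case call the resulting cubes $\tau$. In the second case, apply Lemma~\ref{lem:orth} on each dyadic cube of side $a_0$ that meets the support of $\psi$. We can take $n=T^{1/2}a^{-\delta/2}$, because
\[
\frac{\min(D,Ra)}{Ra_0}\lesssim\frac{(DRa)^{1/2}}{R^{1/2}}=T^{1/2}a^{-\delta/2}.
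\]
Moving $x$ by $O(a_0)$ changes $v_0$ by $O(1)$ and the other $v_j$ by $O(a^\delta)$. After increasing $M$, we conclude from \eqref{eq:Qprime} that
\begin{equation}\label{eq:tau}
\int_{B_{Q,T}}|u_Q|^2\lesssim T^{1/2}a^{-\delta/2}\sum_\tau\int_{E_M}|u_\tau|^2+a^{10}\|c_Q\|^2,
\end{equation}
where
\begin{equation}\label{eq:diam}
\operatorname{diam}\tau\lesssim\min(a^{-3},R^{1/2+\delta}).
\end{equation}
If $a=a_0$, both statements hold with the single cube $\tau=Q$.

\subsection{Slicing and projection}
We claim that
\begin{equation}\label{eq:slice}
\int_{E_M}|u_\tau|^2\lesssim\Bigl(a^{-17\delta}\bigl(\mm(Ca)/T\bigr)^{1/2}+a^{10}\Bigr)\|c_\tau\|^2.
\end{equation}
Inserting this into \eqref{eq:tau} and summing over $T$ will prove Proposition~\ref{prop:band}.

Choose $Re\in\Lambda\cap\tau$, so that $|e-\omega|\le2a$. If $E_M$ is nonempty, then $|N\cdot e|\lesssim a$ somewhere, and so the horizontal part of $e$ has length at least $1/2$. Rotate the horizontal coordinates so that $e=(e_1,0,0,e_4)$ with $e_1\ge1/2$. Write $x=(s,y)\in\R\times\R^2$.

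Cover $E_M$ by $O(a^{-3\delta})$ cubes of side $a^\delta$, and fix one of them. On it, $\phi$ differs by $O(a^{20})$ in $C^{J+1}$ from a Taylor polynomial $\tilde\phi$ of bounded degree. By \eqref{eq:diam} and Cauchy--Schwarz, replacing $\phi$ by $\tilde\phi$ changes $|u_\tau|$ by $O(a^{12}\|c_\tau\|)$. Call the new sum $\tilde u_\tau$. Define $\tilde v_j$ using $\tilde\phi$, and let $E$ be the subset of the cube given by the conditions of $E_{2M}$ with $\tilde v_j$ in place of $v_j$. This set is semialgebraic, it contains the part of $E_M$ in the cube, and $|E|\le\mm(Ca)$.

\smallskip
\noindent\emph{The fibers are short.} Each set $E_y=\{s:(s,y)\in E\}$ has length $O(1/T)$. For $T=a^{-\delta}$ this is clear. Otherwise $E_y$ is a union of $O(1)$ intervals, on each of which $|\tilde v_j|\gtrsim1$ for some $j\ge1$. Since $|e-\omega|\le2a$ and $|\nabla\tilde v_{j-1}|\lesssim1/a$, we have
\[
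e_1\partial_s\tilde v_{j-1}=T\tilde v_j+O(1).
\]
Thus the bounded function $\tilde v_{j-1}$ has derivative of size $\gtrsim T$ on the interval, and the assertion follows.

For $0<h\lesssim1/T$ put
\[
Y_h=\{y:|E_y|>h\},\qquad s_h(y)=\inf\{s:|E_y\cap(-\infty,s)|\ge h\}.
\]
These are semialgebraic, with complexity independent of $h$. For every $f\ge0$,
\begin{equation}\label{eq:fubini}
\int_Ef=\int_0^{C/T}\int_{Y_h}f(s_h(y),y)\dd y\dd h.
\end{equation}

\smallskip
\noindent\emph{Each slice projects to a graph.} The two $y$ directions and the vector $(-e_4,0,0,e_1)$ form an orthonormal basis of $e^\perp$. In this basis, the projection of the point $(s_h(y),y,\tilde\phi(s_h(y),y))$ has the form $(y,\gamma(y))$, with $\gamma$ bounded and semialgebraic. Let $\gamma'(y)$ be the component of this point along $e$, which is also bounded.

For $k\in\Lambda\cap\tau$ write $k-Re=p_k+\theta_ke$, with $p_k\in e^\perp$. On the slice,
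\[
|\tilde u_\tau|=\Bigl|\sum_kc_k\,\ee\bigl(p_k\cdot(y,\gamma(y))\bigr)\,\ee\bigl(\theta_k\gamma'(y)\bigr)\Bigr|.
\]
The equation of the sphere and \eqref{eq:diam} give
\[
|\theta_k|=\frac{|k-Re|^2}{2R}\lesssim\min(a^{-6}R^{-1},R^{2\delta})\le a^{-12\delta}.
\]
Split the frequencies into $O(a^{-12\delta})$ classes, in each of which $\theta_k$ lies in an interval $[\theta,\theta+1]$. Within one class, if the $p_k$ lie within distance one of a plane in $e^\perp$, then the $k$ lie within distance two of a two-plane in $\R^4$. By \eqref{eq:P} and \eqref{eq:diam}, there are $O(a^{-\delta/2})$ such $k$.

Expand $\ee((\theta_k-\theta)\gamma'(y))$ in its Taylor series, which separates $k$ from $y$ at bounded cost. Apply Proposition~\ref{prop:rough} to each term, and then use Cauchy--Schwarz over the classes. This gives
\[
\int_{Y_h}|\tilde u_\tau(s_h(y),y)|^2\dd y\lesssim a^{-13\delta}|Y_h|^{1/2}\|c_\tau\|^2.
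\]
Finally, \eqref{eq:fubini} and Cauchy--Schwarz show that
\[
\int_0^{C/T}|Y_h|^{1/2}\dd h\lesssim(|E|/T)^{1/2}\le(\mm(Ca)/T)^{1/2}.
\]
Summing over the $O(a^{-3\delta})$ cubes proves \eqref{eq:slice}.\qed

\section{Summing the bands}\label{sec:sum}

Combining \eqref{eq:ua} with Proposition~\ref{prop:band}, we obtain the following result. It does not depend on Vojta's inequality.

\begin{theorem}\label{thm:analytic}
If $\Lambda\subset RS^3$ satisfies \eqref{eq:P}, then for every $0<\delta\le1/10$,
\[
\|u\|_{L^2([0,1)^3)}\lesssim\Bigl(1+\sum_{\substack{a\text{ dyadic}\\R^{-1/2}\le a\le1}}a^{-10\delta}\mm(Ca)^{1/4}\Bigr)\|c\|.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:smooth}}
By Proposition~\ref{prop:plane}, the set $\E_R^{(n)}\subset\R^n\subset\R^4$ satisfies \eqref{eq:P}. If $n<4$, replace a lift of $\Sigma$ by its product with a cube of dimension $4-n$. Property \eqref{eq:P} is preserved by rigid motions and, up to constants, by a fixed dilation. We can therefore cover the hypersurface by finitely many pieces to which Theorem~\ref{thm:analytic} applies, with the larger graphs over $U$ contained in $\Sigma^*\times\R^{4-n}$.

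The trivial bound $\mm\lesssim1$ gives a loss of $R^{5\delta}$, which proves (a). The definition of $\mm$ involves only the directions of the frequencies, and these lie in $\R^n$. So \eqref{eq:type} gives $\mm(a)\lesssim a^\gamma$. For $\delta<\gamma/40$ the sum over $a$ is bounded independently of $R$, which proves (b).\qed

\smallskip
The proof of (b) applies equally to a hypersurface in $\R^n$ and to any subset of a sphere centered at the origin that satisfies \eqref{eq:P}. We use this observation below.

\subsection{Proof of Theorem~\ref{thm:main}}
Locally, a lift of $\Sigma^*$ is an open subset of $\Sigma'+\Ax$, where $\Sigma'$ is a real analytic hypersurface in $\Ax^\perp$. By analytic continuation, no open piece of $\Sigma'$ has a nonzero axis.

\smallskip
\noindent\emph{Zero axis.} For each unit vector $\omega$, the analytic function $\mathbf n\cdot\omega$ vanishes to finite order at every point. The set of pairs $(x,\omega)$ with $x\in\Sigma$ is compact. It is therefore covered by finitely many open sets, on each of which some directional derivative of $\mathbf n\cdot\omega$, of a fixed order, stays away from zero. The one-dimensional sublevel set estimate gives \eqref{eq:type} near $\Sigma$, and Theorem~\ref{thm:smooth}(b) applies.

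\smallskip
\noindent\emph{Rational axis.} Suppose that $\Ax$ is spanned by integer vectors. Group the frequencies according to their orthogonal projection $j$ onto $\Ax$, and write $u=\sum_ju_j$. Orthogonality on the compact torus $\Ax/(\Ax\cap\Z^n)$ bounds the integral of $|u|^2$ over a small piece of $\Sigma$ by
\[
C\sum_j\int_{\Sigma'}|u_j|^2.
\]
On $\Ax^\perp$, the frequencies of $u_j$ are the points $k-j$. They lie on a sphere centered at the origin and satisfy \eqref{eq:P}. If $\dim\Ax^\perp\ge2$, the preceding case gives $\int_{\Sigma'}|u_j|^2\lesssim\|u_j\|_2^2$, uniformly in $j$. If $\dim\Ax^\perp=1$, there are at most two frequencies and the bound is trivial. Sum over $j$.

\smallskip
\noindent\emph{Axis of dimension $n-2$.} Now $\Sigma'$ is an analytic curve that is not a segment. Let $\mu$ be surface measure multiplied by a smooth product cutoff. Write $\xi=\xi'+\xi''$, with $\xi'\in\Ax^\perp$ and $\xi''\in\Ax$. By van der Corput's lemma, for some $\gamma>0$,
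\[
|\widehat\mu(\xi)|\lesssim(1+|\xi'|)^{-\gamma}(1+|\xi''|)^{-3}.
\]
Fix a frequency $l$. By \eqref{eq:P}, there are $O(2^{i\gamma/2})$ differences $\xi=k-l$ with $|\xi'|\le2^i$ and with $\xi''$ in a given unit cube. Hence $\sum_k|\widehat\mu(k-l)|\lesssim1$, and Schur's test gives \eqref{eq:BR}.

\smallskip
\noindent\emph{Closed hypersurfaces.} A closed $\Sigma$ is invariant under the flow of every tangent vector field, and hence under translation by $\Ax$. It is then invariant under the closure of the image of $\Ax$ in $\T^n$, which is a subtorus. The tangent space of this subtorus is spanned by integer vectors. It contains $\Ax$, and it is everywhere tangent to $\Sigma$, so it equals $\Ax$. One of the first two cases applies.\qed

\section*{Use of artificial intelligence}
The arguments and the text of this paper were produced by Claude, an AI model, starting from \cite{De}.

\end{document}
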